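\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A Short Convergence Proof for Distributed Asynchronous Optimization in the MISO Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the asynchronous scaled gradient projection algorithm of Wesemann and Fettweis for the multiple-input, single-output (MISO) interference channel. Their main theorem gives step size bounds, in terms of individual delays and curvatures, under which every limit point is stationary. We give a short proof with the same constants. The whole run is treated as one gradient step, which moves the trajectory onto its own time shift. All delays are then handled by one triangle inequality, and neither a Lyapunov function nor a rearrangement of past steps is needed. We also derive the two accompanying theorems on single-stream beamforming from the Cauchy--Schwarz inequality, without the geometry of the joint numerical range.
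\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{ransmitters} that coordinate their interference over a backhaul network must either wait for each other or act on old information. Wesemann and Fettweis \cite{WF} studied the second option for the sum utility problem in the MISO interference channel (IFC). They optimize over received signal powers, called power gains, by an asynchronous scaled gradient projection (SGP) algorithm. Their main result \cite[Theorem 3]{WF} is that explicit step size bounds make all limit points stationary. Two further results \cite[Theorems 1 and 2]{WF} show that one data stream per user suffices at Pareto optimal points and at stationary points.

Our subject is the proof of the convergence theorem. A step based on old information can lower the utility, so its loss has to be set against the gains of earlier steps. The question is whether this accounting can be avoided. We first recall how it is usually done.

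\subsection{Related Work}
The computation model goes back to Tsitsiklis, Bertsekas and Athans \cite{TBA}. The proof in \cite{WF} adapts \cite[Theorem 5.6.1]{Tsi} and \cite[Section 7.5]{BT}. It starts from a Taylor bound for each step, and leaves the summation of the delay terms to \cite{Tsi}. Zhou \emph{et al.} \cite{Zhou} carry out such a summation for proximal methods, with a global delay bound. Sun, Hannah and Yin \cite{SHY} instead absorb the delay terms into a Lyapunov function that contains a weighted history of the steps.

The closest complete argument that we know is due to Ubl and Hale \cite[Theorem 1]{UH}. Their step size rule for block coordinate descent has the same pairwise form as the rule in \cite{WF}. They integrate the gradient along each step, as we do. They then split the products of current and past steps into squares, which leaves windows of past steps to be redistributed.

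Our treatment of delays is borrowed from the input-output approach to time-delay systems \cite{KL,FS}. There, the energy norm of the error caused by a varying delay is bounded by the maximal delay times the norm of the signal's increments. An input-output analysis of gradient descent without delays is found in \cite{MF}.

For achievable rates, the Pareto optimality of single-stream beamforming was shown in \cite{SCP,ZC}. The power gain region was introduced in \cite{MJ}. In \cite{WF}, its exposed faces are analyzed by means of the joint numerical range, Weyl's inequality and a limiting argument. We use a known rank-one extraction formula instead, which we take from the work of Liu \emph{et al.} on joint radar and communication \cite[Eq. (33)]{Liu}.

\subsection{Contributions}
Theorems \ref{thm1}--\ref{thm3} below are those of \cite{WF}, with the same numbers. We contribute their proofs:
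\begin{itemize}
\item For Theorem \ref{thm3}, we take Euclidean norms over time \emph{before} estimating any product. The argument becomes the usual proof of the ascent lemma, with the interpolation parameter $t$ replaced by $t$ plus the delay. The step size bounds appear as diagonal dominance of a quadratic form.
\item For Theorems \ref{thm1} and \ref{thm2}, a few lines replace \cite[Appendices A--C]{WF}. They also give the beamformer in closed form, and show that higher ranks do not occur at stationary points for generic channels.
\end{itemize}
Only elementary calculus, linear algebra and the optimality condition for a projection onto a convex set are used. Two hypotheses of \cite{WF} admit a looser reading than the one used here (Remarks \ref{remSign} and \ref{remMsg}). We show that the respective theorems are false under the looser readings.

\emph{Outline}: Section II fixes the model, and Section III states the beamforming results. Section IV presents the algorithm and the main theorem. Section V compares the proof with earlier ones, and Section VI concludes. The proofs are in the appendices; Appendix \ref{app3}, on the main theorem, is independent of the others.

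\emph{Notation}: Boldface letters denote vectors and matrices, with transpose $(\cdot)^T$ and conjugate transpose $(\cdot)^H$. We write $\bm A\preceq\bm B$ if $\bm B-\bm A$ is positive semi-definite. The norm $\|\cdot\|$ is Euclidean, and $\Re$ is the real part.

\section{System Model and Power Gain Region}

\subsection{System Model}
There are $K$ users, each consisting of a transmitter with $N$ antennas and a single-antenna receiver. The channel from transmitter $k$ to receiver $l$ is $\bm h_{kl}\in\mathbb C^N$. Transmitter $k$ selects a correlation matrix $\bm Q_k$ from
\[
\mathcal Q=\{\bm Q\in\mathbb C^{N\times N}:\bm Q\succeq0,\ \tr\bm Q\le1\}.
\]
\emph{Single-stream beamforming} means that $\bm Q_k=\bm w_k\bm w_k^H$ for a vector with $\|\bm w_k\|\le1$.

\subsection{The Power Gain Region}
The power that transmitter $k$ delivers to receiver $l$ is $x_{k,l}(\bm Q_k)=\bm h_{kl}^H\bm Q_k\bm h_{kl}$. These gains form a matrix $\bm X$. Its column $\bm x_k=(x_{k,l})_l$ belongs to transmitter $k$, and its row $\bm x^l=(x_{k,l})_k$ to receiver $l$.

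\begin{defn}[Power Gain Region]
We set $\Omega_k=\{\bm x_k(\bm Q):\bm Q\in\mathcal Q\}$ and $\Omega=\Omega_1\times\dots\times\Omega_K$.
\end{defn}

As a linear image of $\mathcal Q$, each $\Omega_k$ is compact and convex. For utilities that are singular at $x_{k,k}=0$, a positive lower bound on $x_{k,k}$ is added in \cite{WF}. All proofs below apply unchanged to these restricted regions.

\section{Performance Measures and Optimality Conditions}

\subsection{User Utilities and Pareto Optimality}
User $k$ has a utility $u_k(\bm x^k)$, which depends on the gains at its own receiver.

\begin{assm}[Monotonicity]\label{asMon}
The utility $u_k$ increases strictly with $x_{k,k}$ and decreases strictly with each $x_{l,k}$, $l\ne k$.\footnote{The normalization in \cite{WF} that $u_k$ vanishes exactly when $x_{k,k}=0$ is never needed. We omit it, since it conflicts with strict monotonicity at $x_{k,k}=0$.}
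\end{assm}

An achievable utility vector $\bm u=(u_1,\dots,u_K)$ is \emph{Pareto optimal} if the only achievable $\bm u'$ with $\bm u'\ge\bm u$ in every component is $\bm u$ itself.

\begin{thm}[Single Streams at Pareto Optimal Points]\label{thm1}
Every Pareto optimal utility vector is attained by single-stream beamforming.
\end{thm}
\begin{proof}
See Appendix \ref{app1}. It is enough that no utility increases with interference.
\end{proof}

\subsection{Sum Utility Problem and Stationary Points}
The problem to be solved is
\begin{equation}
\max_{\bm X\in\Omega}\ U(\bm X),\qquad U(\bm X)=\sum_{l=1}^K u_l(\bm x^l).
\tag{$\mathrm P_0$}\label{P0}
\end{equation}

\begin{assm}[Smoothness]\label{asSm}
The function $U$ is twice differentiable at every point of $\Omega$.
\end{assm}

In particular, on $\Omega$ the function $U$ is bounded, its gradient is continuous and its Hessian is symmetric. Let $\nabla_kU$ be the row vector of partial derivatives with respect to $\bm x_k$. A point $\bm X^*\in\Omega$ is \emph{stationary} if
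\begin{equation}
\nabla_kU(\bm X^*)(\bm y-\bm x_k^*)\le0\quad\text{for all $k$ and }\bm y\in\Omega_k.
\tag{$\mathrm C_0$}\label{C0}
\end{equation}

\begin{rem}\label{remSign}
For stationary points, \cite[Appendix C]{WF} uses Assumption \ref{asMon} in the differential form
\begin{equation}
\frac{\partial U(\bm X^*)}{\partial x_{k,k}}>0,\qquad
\frac{\partial U(\bm X^*)}{\partial x_{k,l}}<0\quad(l\ne k),
\label{sign}
\end{equation}
and so do we. If the derivatives are allowed to vanish, the next theorem fails (Appendix \ref{appEx}).
\end{rem}

\begin{thm}[Single Streams at Stationary Points]\label{thm2}
Let $\bm X^*$ be stationary with the signs \eqref{sign}, and let $\bm x_k^*=\bm x_k(\bm Q_k^*)$ with $\bm Q_k^*\in\mathcal Q$. Then $\bm X^*$ is attained by single-stream beamforming. For each $k$, the following vectors generate $\bm x_k^*$:
\begin{enumerate}
\item if $\rank\bm Q_k^*\le1$, a dominant unit eigenvector of $\bm Q_k^*$ times the square root of its eigenvalue;
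\item for any rank, every solution of the convex problem
\begin{equation}
\begin{aligned}
\min_{\|\bm v\|\le1}\ &-\Re(\bm h_{kk}^H\bm v)\\
\mathrm{s.\,t.}\ \ &|\bm h_{kl}^H\bm v|^2\le x_{k,l}^*,\quad l\ne k;
\end{aligned}
\tag{$\mathrm P_1$}\label{P1}
\end{equation}
\item for any rank, the vector $\bm Q_k^*\bm h_{kk}/\sqrt{x_{k,k}^*}$, read as $\bm0$ if $x_{k,k}^*=0$.
\end{enumerate}
\end{thm}

\begin{cor}[Absence of Higher Ranks]\label{cor1}
In Theorem \ref{thm2}, suppose that $\bm h_{k1},\dots,\bm h_{kK}$ span $\mathbb C^N$, or that $\bm h_{kk}$ is not in the span of the other $\bm h_{kl}$. Then $\rank\bm Q_k^*\le1$.
\end{cor}
\begin{proof}
Both statements are proved in Appendix \ref{app2}.
\end{proof}

If the channels have a joint density, one of the two conditions holds almost surely. This explains why only rank-one solutions were observed in \cite{WF}.

\section{Distributed Asynchronous Optimization}

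\subsection{Asynchronous SGP Algorithm}
Transmitter $k$ has a step size $\gamma_k>0$, a scaling matrix $\bm M_k=\mathrm{diag}(\beta_{k,1},\dots,\beta_{k,K})$ with $\beta_{k,l}>0$, and an unbounded set $\mathcal X_k\subset\mathbb N_0$ of update times. After an update at time $n$, it sends its new gains in messages with time index $n+1$. At another unbounded set of times, it evaluates the partial derivatives of $u_k$ and sends these.

\begin{defn}[Message Times]\label{defMsg}
For $l\ne k$, consider the latest gain message and the latest derivative message from user $k$ that user $l$ holds at time $n$. Their time indices are denoted by $p_{k,l}(n)$ and $q_{k,l}(n)$, respectively. They lie in $\{0,\dots,n\}$, where $0$ stands for the initial data. We set $p_{k,k}(n)=q_{k,k}(n)=n$.
\end{defn}

The gains known to user $l$ and the gradient estimate $\bm\lambda_k(n)$ of user $k$ are therefore given by
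\[
\bm\chi^l(n)=\big(x_{s,l}(p_{s,l}(n))\big)_s,\quad
\lambda_{k,l}(n)=\frac{\partial u_l}{\partial x_{k,l}}\big(\bm\chi^l(q_{l,k}(n))\big).
\]
The algorithm starts at any $\bm X(0)\in\Omega$. For $n\in\mathcal X_k$ it sets
\begin{equation}
\bm x_k(n+1)=\big[\bm x_k(n)+\gamma_k\bm M_k^{-1}\bm\lambda_k(n)\big]_{\bm M_k}^{\Omega_k},
\label{update}
\end{equation}
and otherwise $\bm x_k(n+1)=\bm x_k(n)$. Here $[\bm z]_{\bm M_k}^{\Omega_k}$ is the minimizer of $(\bm y-\bm z)^T\bm M_k(\bm y-\bm z)$ over $\bm y\in\Omega_k$.

\subsection{Step Size Bounds}

\begin{assm}[Bounded Delays]\label{asDel}
There are constants $P_{k,l}$, $Q_{k,l}$ such that $n-p_{k,l}(n)\le P_{k,l}$ and $n-q_{k,l}(n)\le Q_{k,l}$ for all $k,l,n$.
\end{assm}

We take these constants to be integers. Rounding them down preserves the assumption and only relaxes \eqref{step} below.

\begin{assm}[Bounded Curvature]\label{asCur}
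There are constants $K_{kl,s}$ such that $|\partial^2U/\partial x_{k,l}\partial x_{s,l}|\le K_{kl,s}$ on $\Omega$ for all $k,l,s$.
\end{assm}

\begin{thm}[Step Size Bounds]\label{thm3}
Let Assumptions \ref{asSm}--\ref{asCur} hold, and put
\[
D_{k,l}=\sum_{s=1}^K\big[K_{kl,s}(1+P_{s,l}+Q_{l,k})+K_{sl,k}(P_{k,l}+Q_{l,s})\big].
\]
If
\begin{equation}
\gamma_kD_{k,l}<2\beta_{k,l}\quad\text{for all }k,l,
\label{step}
\end{equation}
then every limit point of the sequence $\{\bm X(n)\}$ satisfies \eqref{C0}.
\end{thm}
\begin{proof}
See Appendix \ref{app3}.
\end{proof}

The idea is to move the list $(\bm X(0),\dots,\bm X(T-1))$ along a straight line to $(\bm X(1),\dots,\bm X(T))$. This changes the sum of its utilities by exactly $U(\bm X(T))-U(\bm X(0))$. After a fraction $t$ of the way, information that is at most $\tau$ steps old is off by at most $t+\tau$ times the length of the move. The run can thus be analyzed as a single gradient step with a bounded relative error.

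\begin{rem}\label{remMsg}
No bound on the gaps in $\mathcal X_k$ has been added. As in \cite{WF}, gain messages are produced by updates, so for $K\ge2$ such a bound follows from Assumption \ref{asDel}. One could loosen the model and let users resend old values with new time indices. Appendix \ref{app3} then still gives the $k$-th condition in \eqref{C0} at every limit point of $\{\bm X(n)\}_{n\in\mathcal X_k}$. Hence the theorem persists if the gaps are bounded or if $\bm X(n)$ converges. In general, it is false in the looser model (Appendix \ref{appEx}).
\end{rem}

\section{Comparison with Earlier Proofs}

\subsection{Steps That Are Removed}
The two inputs of our proof, the projection inequality \eqref{proj} and the mean value bound \eqref{err}, are classical. The proofs in \cite{WF,Zhou,SHY,UH} turn such inputs into an inequality for each time $n$, with losses that involve the squares of several past steps. They must then collect all losses charged to a given step, by exchanging sums over time or by designing the weights of a Lyapunov function.

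We never form an ascent inequality for $U$ at a single time. The triangle inequality \eqref{norm} eliminates the time index, and what remains is a quadratic form with one variable per link. The mechanism of convergence is the familiar one; the simplification is that the accounting disappears.

The last step also differs from \cite{WF}, where convergence of $\bm X(n)$ is inferred from $\bm X(n+1)-\bm X(n)\to\bm0$. That implication does not hold for general sequences, and the theorem does not need it. We pass to the limit in \eqref{proj} along a subsequence.

\subsection{Origin of the Constants}
By symmetry of the Hessian, the curvature bounds may be chosen with $K_{kl,s}=K_{sl,k}$. The quadratic form in \eqref{form} then has one symmetric block $\bm G_l$ for each receiver $l$, with $(k,s)$ entry
\[
\delta_{ks}\frac{\beta_{k,l}}{\gamma_k}-\frac{K_{kl,s}}2\big(1+P_{s,l}+Q_{l,k}+P_{k,l}+Q_{l,s}\big),
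\]
where $\delta_{ks}$ is the Kronecker delta. Condition \eqref{step} says precisely that every $\bm G_l$ is strictly diagonally dominant with positive diagonal. The proof only needs the form to be positive definite, so Theorem \ref{thm3} also holds under this weaker condition.

\section{Conclusion}
The step size bounds of Wesemann and Fettweis follow from a single ascent estimate for the entire trajectory. In this estimate, a delay bound $\tau$ changes the usual factor $\frac12$ into $\frac12+\tau$. Together with a known rank-one extraction formula, this gives an elementary and self-contained account of all three theorems of their framework.

\appendices

\section{Preliminaries: Extraction of a Single Stream}
The following construction is that of \cite[Eq. (33)]{Liu}. It is used for Theorems \ref{thm1} and \ref{thm2} only.

\begin{lem}[Rank-One Extraction]\label{lem1}
Let $\bm Q\in\mathcal Q$ and $\bm h\in\mathbb C^N$. Put $\bm w=\bm Q\bm h/\sqrt{\bm h^H\bm Q\bm h}$, or $\bm w=\bm0$ if the denominator vanishes. Then
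\[
\bm h^H\bm w=\sqrt{\bm h^H\bm Q\bm h},\qquad \bm w\bm w^H\preceq\bm Q,\qquad\|\bm w\|\le1.
\]
\end{lem}
\begin{proof}
The first claim and the case of a vanishing denominator are immediate. The second claim is the Cauchy--Schwarz inequality $|\bm g^H\bm Q\bm h|^2\le(\bm g^H\bm Q\bm g)(\bm h^H\bm Q\bm h)$ for all $\bm g\in\mathbb C^N$. Taking traces gives the third.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{app1}
Let $\bm Q_1,\dots,\bm Q_K$ attain a Pareto optimal vector $\bm u$. Apply Lemma \ref{lem1} to each pair $(\bm Q_k,\bm h_{kk})$, and replace $\bm Q_k$ by $\bm w_k\bm w_k^H$. The direct gains are unchanged and no interference gain grows. The new utility vector therefore satisfies $\bm u'\ge\bm u$, and Pareto optimality gives $\bm u'=\bm u$.\qed

\section{Proof of Theorem \ref{thm2}}\label{app2}
Fix $k$. Call a vector $\bm v$ with $\|\bm v\|\le1$ \emph{dominating} if
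\[
|\bm h_{kk}^H\bm v|^2\ge x_{k,k}^*,\qquad|\bm h_{kl}^H\bm v|^2\le x_{k,l}^*\quad(l\ne k).
\]
For such a vector, \eqref{sign} makes every term of
\[
\sum_{l=1}^K\frac{\partial U(\bm X^*)}{\partial x_{k,l}}\big(|\bm h_{kl}^H\bm v|^2-x_{k,l}^*\big)
\]
nonnegative, while \eqref{C0} makes the sum nonpositive. All terms vanish, so every dominating vector generates exactly $\bm x_k^*$.

By Lemma \ref{lem1}, the vector $\bm w$ in item 3) is dominating. It is also feasible for \eqref{P1}, with objective value $-\sqrt{x_{k,k}^*}$. Hence every solution of \eqref{P1} is dominating, and solutions exist by compactness. Item 1) is the spectral decomposition of $\bm Q_k^*$.\qed

\begin{proof}[Proof of Corollary \ref{cor1}]
The matrix $\bm R=\bm Q_k^*-\bm w\bm w^H\succeq0$ satisfies $\bm h_{kl}^H\bm R\bm h_{kl}=0$, and thus $\bm R\bm h_{kl}=\bm0$, for all $l$. If these channels span $\mathbb C^N$, then $\bm R=\bm0$. In the other case, choose $\bm z$ with $\bm h_{kk}^H\bm z=1$ and $\bm h_{kl}^H\bm z=0$ for $l\ne k$. If $\|\bm w\|<1$, then for small $\varepsilon>0$ the vector $\bm w+\varepsilon\bm z$ is dominating with a direct gain above $x_{k,k}^*$, which is impossible. So $\|\bm w\|=1$, $\tr\bm R\le0$, and again $\bm R=\bm0$.
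\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{app3}
We label the links by single letters and write $\partial_i=\partial/\partial x_i$. For links $i=(k,l)$ and $j=(s,l)$ with the same receiver, put
\[
c_i=\frac{\beta_{k,l}}{\gamma_k},\quad L_{ij}=\min(K_{kl,s},K_{sl,k}),\quad\tau_{ij}=P_{s,l}+Q_{l,k}.
\]
For links with different receivers, put $L_{ij}=\tau_{ij}=0$. Since the Hessian is symmetric, $|\partial_i\partial_jU|\le L_{ij}=L_{ji}$ on $\Omega$. Condition \eqref{step} gives
\begin{equation}
\sum_jL_{ij}(1+\tau_{ij}+\tau_{ji})\le D_i<2c_i.
\label{rowsum}
\end{equation}
Let $\bm\Delta(n)=\bm X(n+1)-\bm X(n)$, with columns $\bm d_k(n)$ and entries $d_i(n)$, and let $\bm\Delta(n)=\bm0$ for $n<0$.

\emph{1) Two elementary inequalities.}
For $n\in\mathcal X_k$ and $\bm y\in\Omega_k$, the optimality condition of the projection \eqref{update} reads
\begin{equation}
\big(\bm\lambda_k(n)-\gamma_k^{-1}\bm M_k\bm d_k(n)\big)^T\big(\bm y-\bm x_k(n+1)\big)\le0.
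\label{proj}
\end{equation}
Next, for $i=(k,l)$, the number $\lambda_i(n)$ is the value of $\partial_iU$ at the point of $\Omega$ whose $s$-th column is $\bm x_s(p_{s,l}(q_{l,k}(n)))$. Entry $j=(s,l)$ of this point is at most $\tau_{ij}$ steps old. For $t\in[0,1]$, the mean value theorem therefore bounds the error $e_i^t(n)=\partial_iU(\bm X(n)+t\bm\Delta(n))-\lambda_i(n)$ by
\begin{equation}
|e_i^t(n)|\le\sum_jL_{ij}\Big(t|d_j(n)|+\sum_{r=1}^{\tau_{ij}}|d_j(n-r)|\Big).
\label{err}
\end{equation}

\emph{2) The run as one step.}
Fix $T$, and regard $d_i$, $\lambda_i$ and $e_i^t$ as vectors in $\mathbb R^T$, indexed by $n=0,\dots,T-1$. Delaying $d_j$ does not increase its norm. So \eqref{err} and the triangle inequality give
\begin{equation}
\|e_i^t\|\le\sum_jL_{ij}(t+\tau_{ij})\|d_j\|.
\label{norm}
\end{equation}
With $\bm y=\bm x_k(n)$, inequality \eqref{proj} also holds for $n\notin\mathcal X_k$, and summing it gives $\sum_i\langle\lambda_i,d_i\rangle\ge\sum_ic_i\|d_i\|^2$. By the Cauchy--Schwarz inequality, the function $\Phi(t)=\sum_{n=0}^{T-1}U(\bm X(n)+t\bm\Delta(n))$ thus satisfies
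\begin{align*}
\Phi'(t)&=\sum_i\langle\lambda_i+e_i^t,d_i\rangle\\
&\ge\sum_ic_i\|d_i\|^2-\sum_{i,j}L_{ij}(t+\tau_{ij})\|d_i\|\|d_j\|.
\end{align*}
Integrate over $[0,1]$, and then use $ab\le(a^2+b^2)/2$ and \eqref{rowsum}:
\begin{align}
&U(\bm X(T))-U(\bm X(0))\nonumber\\
&\quad\ge\sum_ic_i\|d_i\|^2-\sum_{i,j}L_{ij}\big(\tfrac12+\tau_{ij}\big)\|d_i\|\|d_j\|\label{form}\\
&\quad\ge\sum_i\big(c_i-\tfrac12D_i\big)\|d_i\|^2.\nonumber
\end{align}
The left side is bounded in $T$, and the last coefficients are positive. Hence $\sum_nd_i(n)^2<\infty$ for all $i$, and $\bm\Delta(n)\to\bm0$.

\emph{3) Limit points.}
Let $\bm X(n)\to\bm X^*$ along a subsequence, and fix $k$. We may take the subsequence inside $\mathcal X_k$. Indeed, for $K\ge2$, pick $l\ne k$ and replace each $n>P_{k,l}$ by the update time $p_{k,l}(n)-1$. This moves $n$ by at most $P_{k,l}+1$, which preserves the limit because $\bm\Delta(n)\to\bm0$. For $K=1$, replace $n$ by the first update time not before $n$, which leaves $\bm X(n)$ unchanged.

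Along this subsequence, $\bm x_k(n+1)\to\bm x_k^*$, and \eqref{err} with $t=0$ shows that $\bm\lambda_k(n)^T\to\nabla_kU(\bm X^*)$. In the limit, \eqref{proj} becomes \eqref{C0}.\qed

\section{Examples: The Looser Readings Fail}\label{appEx}
These examples justify Remarks \ref{remSign} and \ref{remMsg}. They are not used in the proofs.

\subsection{Vanishing Derivatives}
Let $N=2$ and $K=4$. Give every transmitter the channels $(1,0)^T$, $(0,1)^T$, $(1,1)^T$ and $(1,\sqrt{-1})^T$. The matrices $\bm Q_k^*=\bm I/2$ generate $\bm x_k^*=(\frac12,\frac12,1,1)^T$. For large $C$, the utilities
\[
u_l=C+(x_{l,l}-x_{l,l}^*)^3-\sum_{s\ne l}(x_{s,l}-x_{s,l}^*)^3
\]
are positive on $\Omega$, smooth and strictly monotone. The gradient of $U$ vanishes at $\bm X^*$, so this point is stationary. A beamformer $(w_1,w_2)^T$ with the gains $\bm x_k^*$ would need $|w_1|^2=|w_2|^2=\frac12$. The last two gains would force the real and imaginary parts of $\bar w_1w_2$ to vanish, a contradiction.

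\subsection{Resent Messages}
Let $N=1$, $K=3$ and $h_{kl}=1$ for all $k,l$. Each gain then equals the power of its transmitter; call the three powers $a,b,z\in[0,1]$. Define the smooth function
\[
F(a,b,z)=-e^{-1/b}\big(2+a\sin\tfrac1b\big)+z\big(a-\tfrac12\big),
\]
where the first term is zero for $b\le0$. Take
\[
u_l=C\Big(3+2x_{l,l}-\sum_{s\ne l}x_{s,l}\Big)+\delta_{l1}F(\bm x^1).
\]
For large $C$, these utilities are positive and have the signs \eqref{sign} throughout $\Omega$. On $\Omega$ we have $U=9C+F$.

Let all current values be resent at all times, so that the delays are zero. Take $\bm M_k=\bm I$ and $\gamma_k=3\theta$, with $0<\theta\le\frac16$ small enough for \eqref{step}. An update adds $\theta$ times the corresponding partial derivative of $F$ to the user's power and clips the result to $[0,1]$. We have
\[
\partial_bF=-b^{-2}e^{-1/b}\big(2+a\sin\tfrac1b-a\cos\tfrac1b\big),
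\]
where the bracket lies in $[\frac12,4]$. Since $b^{-3}e^{-1/b}\le27e^{-3}<\frac32$, an update keeps a positive $b$ positive. Repeated updates of $b$ decrease it to zero, with increments of $1/b$ tending to zero. They therefore reach either sign of $\sin\frac1b$ in finitely many steps.

Start at $(a,b,z)=(0,1,0)$ and repeat the following cycle:
\begin{enumerate}
\item Update $b$ until $\sin\frac1b<0$, then update $a$ until $a=1$.
\item Update $b$ until $\sin\frac1b>0$, then update $a$ until $a=0$.
\item Update $z$ once. It stays at $0$, since $\partial_zF=-\frac12$.
\end{enumerate}
The phases for $a$ are finite, because $\partial_aF=-e^{-1/b}\sin\frac1b$ is then a nonzero constant of the required sign. Every user thus updates infinitely often. The values of $b$ decrease to some $b^*$, and $(1,b^*,0)$ is a limit point. There $z=0$ and $\partial_zF=\frac12$, so \eqref{C0} fails for user $3$.

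\end{document}
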